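\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pee}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\BM}{H^{\rm BM}}
\newcommand{\CR}{H^*_{\rm CR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cX}{\mathcal X}
\newcommand{\cW}{\mathcal W}
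\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\vac}{|0\rangle}

\begin{document}
\title[Ruan's conjecture for four-manifolds]
{Ruan's conjecture for the Hilbert-Chow maps of almost complex four-manifolds, with optimal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the quantum corrected cohomology ring of the Hilbert scheme $X^{[n]}$ with the Chen-Ruan ring of the symmetric product when $X$ is any complex surface or any closed almost complex four-manifold. This includes all closed symplectic four-manifolds. The isomorphism holds, torsion included, over every ring in which $n!$ is invertible, and for closed $X$ it holds over no other ring. The proof has two parts. We first show that a product defined naturally for all smooth families of surfaces is determined by its equivariant values on copies of the plane. We then construct almost complex and symplectic structures on Voisin's topological Hilbert scheme, and compute their extremal Gromov-Witten classes from such a family.
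\end{abstract}

\maketitle

\section{\bf Introduction}

The ring introduced by Chen and Ruan in \cite{ChR} makes sense for every almost complex orbifold. According to Ruan's Cohomological Crepant Resolution Conjecture \cite{Ruan}, it can be recovered from a crepant resolution: one deforms the cup product of the resolution by the Gromov-Witten invariants of the contracted curves, and evaluates at $q=-1$. The basic example is the Hilbert-Chow map $\rho:\Xn\to X^{(n)}$. It exists for every complex surface and, by the work of Voisin \cite{Voi1, Voi2}, for every closed almost complex four-manifold.

In this paper, we establish the conjecture for $\rho$ in this generality, and find all the coefficient rings over which it is true. Let $\beta_n$ be the primitive contracted curve class. The spheres of class $d\beta_n$ define an integral homology class on $(\Xn)^3$, and hence a product $*_d$ on $H^*(\Xn;R)$ for every commutative ring $R$ (see Sect.~3). Put
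$$
a*_qb=\sum_{d\ge0}(a*_db)\,q^d,\qquad f_n(q)=\prod_{r=2}^n\frac{1-(-q)^r}{1+q}.
$$
Note that $f_n(-1)=n!$. We write $\CR(X^{(n)};R)$ for the Chen-Ruan ring in the form given by Fantechi and G\"ottsche \cite{FG}, including their sign. The sign can be removed when $\sqrt{-1}\in R$ (see Sect.~2).

\begin{theorem}\label{T1}
Let $X$ be a complex surface, not necessarily compact or K\"ahler, or a closed almost complex four-manifold. Let $n!$ be invertible in $R$.
\begin{enumerate}
\item[{\rm (i)}] There is an integer $m$, depending only on $n$, such that $f_n(q)^m\,(a*_qb)$ is a polynomial in $q$ for all $a,b\in H^*(\Xn;R)$. So $*_q$ can be evaluated at $q=-1$.
\item[{\rm (ii)}] The resulting ring $H^*_\rho(\Xn;R)$ is isomorphic to $\CR(X^{(n)};R)$ as a graded $R$-algebra.
\end{enumerate}
\end{theorem}

For a complex surface, $\Xn$ is the Douady space. For an almost complex four-manifold, it is Voisin's topological Hilbert scheme, with the smooth and almost complex structures constructed in Sect.~6. The theorem holds for all the choices made there. When $X$ is symplectic, the products $*_d$ are given by ordinary symplectic Gromov-Witten invariants.

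\begin{theorem}\label{T2}
Let $(X,\omega)$ be a closed symplectic four-manifold with a compatible almost complex structure, and let $[\omega^{(n)}]\in H^2(X^{(n)};\RR)$ be the induced class. For all small $t>0$, the manifold $\Xn$ carries a symplectic form of class $\rho^*[\omega^{(n)}]+t\,c_1(\mathcal O^{[n]})$ whose $3$-pointed genus-$0$ Gromov-Witten classes in the degrees $d\beta_n$ define the products $*_d$. Consequently, Ruan's conjecture holds for this symplectic manifold.
\end{theorem}

The hypothesis on $R$ cannot be weakened for any closed $X$.

\begin{theorem}\label{T3}
Let $X$ be as in Theorem~\ref{T1} and closed, and suppose that $n!$ is not invertible in $R$. Then $\CR(X^{(n)};R)$ is not isomorphic, as a graded $R$-algebra, to $H^*(\Xn;R)$ with any product which equals the cup product on classes of complementary degrees. In particular, it is not isomorphic to any specialization of $*_q$.
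\end{theorem}

For $R=\C$ and projective $X$, the conjecture was proved in \cite{LS2, FG, Uri} when $K_X$ is trivial, by Cheong \cite{Che} when $X$ is toric, and by Li and Qin \cite{LQ} when $X$ is simply connected. Nesterov \cite{Nes} recently proved it for all projective surfaces, together with its analogue in higher genus. For symplectic four-manifolds, Grivaux \cite{Gri} proved it over $\C$ when $c_1(X)$ is torsion, a case in which no quantum correction is needed. The integral cohomology ring of $(\C^2)^{[n]}$ was determined in \cite{LS1}. Theorem~\ref{T1} removes the projectivity assumption of \cite{LQ, Nes} and the assumption on $c_1(X)$ of \cite{Gri}. Even for projective surfaces, it adds the torsion at all primes $p>n$.

We do not treat higher genus. Also, the symplectic forms of Theorem~\ref{T2} are constructed here from the beginning, and we do not prove that they are deformation equivalent to those of \cite{Voi2}.

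The proof rests on two ingredients. The first is a universality theorem. Put $\Lambda=\Z[1/n!]$. We lift both products to morphisms $\mathbf R\rho_*\Lambda\otimes\mathbf R\rho_*\Lambda\to\mathbf R\rho_*\Lambda$. These are defined for every $C^\infty$-family of complex surfaces, and commute with base change and with open embeddings. We call such a rule a {\it natural product}. For a partition $\lambda$ of $n$ with $\ell$ parts, a natural product $\gamma$ induces a product $\gamma_\lambda$ on the rational $(\C^*)^{2\ell}$-equivariant cohomology of $\prod_i(\C^2)^{[\lambda_i]}$.

\begin{theorem}\label{T4}
If a natural product $\gamma$ satisfies $\gamma_\lambda=0$ for every $\lambda\vdash n$, then $\gamma=0$.
\end{theorem}

This reduces the case of complex surfaces to the known results on $\C^2$ in \cite{OP, BG, PP, PT}. The use of $C^\infty$ classifying maps for such purposes comes from J.~Li \cite{LiJ} and from \cite{LQ}. A different reduction to $\C^2$, by wall-crossing, is given in \cite{Nes}. Our classifying family contains all the diagonals at once. Its strata have torsion-free even cohomology in the relevant range, so an argument in the manner of Atiyah and Bott \cite{AB} turns rational identities into identities over $\Lambda$.

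The second ingredient is the geometry of $\Xn$ when $X$ is not complex. We use Voisin's idea of letting an integrable structure depend on the point of $X^{(n)}$, and rescale the metric as Donaldson does in \cite{Don}. This produces an almost complex structure on $\Xn$ for which all small holomorphic spheres lie in fibers of $\rho$.

The plan is as follows. Sect.~2 and Sect.~3 construct the orbifold and the quantum products as natural products. Theorem~\ref{T4} is proved in Sect.~4, and applied to complex surfaces in Sect.~5. Sect.~6 treats almost complex four-manifolds and completes the proof of Theorem~\ref{T1}. Sect.~7 contains the proofs of Theorems~\ref{T2} and~\ref{T3}.

\medskip\noindent
{\bf Conventions}: We fix $n\ge2$, and $X$ is connected. Manifolds are Hausdorff and second countable. Coefficients are in $\Lambda$ unless others are indicated. Borel-Moore homology is denoted by $\BM_*$. Tensor products and morphisms of complexes of sheaves are taken in the derived category.

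\section{\bf Hilbert schemes in families and the ring $\CR(X^{(n)})$}

\subsection{Families of surfaces}
A {\it family of surfaces} is a submersion $\cX\to T$ of $C^\infty$-manifolds, with $T$ oriented, together with charts onto open subsets of $T\times\C^2$ whose transition maps are smooth and holomorphic on the fibers. The fibers need not be compact or connected. A {\it morphism} $\cX'/T'\to\cX/T$ is a smooth map $T'\to T$ with a smooth, fiberwise holomorphic open embedding $\cX'\to\cX\times_TT'$.

The fiberwise $n$-th power, symmetric product and Hilbert scheme form a diagram
$$
P\xrightarrow{\ \pi\ }Z\xleftarrow{\ \rho\ }Y.
$$
Locally on $Z$, this is the product of $T$ with the diagram for $\C^2$: one places charts around the distinct points of a $0$-cycle in disjoint parts of $\C^2$. A morphism of families induces a map $Z'\to Z$, along which $P$ and $Y$ pull back to $P'$ and $Y'$.

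Put $K=\mathbf R\rho_*\Lambda$. For a proper map $a:A\to Z$, proper base change and duality give
\begin{equation}\label{hom}
\Hom(\mathbf Ra_*\Lambda,K[j])=\BM_{\dim Y-j}(A\times_ZY),
\end{equation}
where $\dim$ is the real dimension. Let $Y_3=Y\times_ZY\times_ZY$, a closed subset of the manifold $Y_T^3=Y\times_TY\times_TY$. Taking $A=Y\times_ZY$, we get
\begin{equation}\label{hom3}
\Hom(K\otimes K,K)=\BM_{\dim Y}(Y_3)=H^{8n}(Y^3_T,\,Y^3_T- Y_3).
\end{equation}
Pullback along a morphism of families on the left corresponds to the usual pullback on the right. A class $\Gamma\in\BM_{\dim Y}(Y_3)$ defines the product
\begin{equation}\label{prod}
(a,b)\longmapsto {\rm PD}^{-1}p_{3*}\big((p_1^*a\cdot p_2^*b)\cap\Gamma\big)
\end{equation}
on $H^*(Y;R)$ for every $\Lambda$-algebra $R$. Here the projections $p_i:Y_3\to Y$ are proper.

\begin{definition}
A {\it natural product} assigns to each family of surfaces an element of \eqref{hom3}, compatibly with pullback along morphisms.
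\end{definition}

\begin{lemma}\label{transfer}
A morphism $\gamma$ of complexes on $Z$ vanishes if $\pi^*\gamma=0$.
\end{lemma}
\begin{proof}
We have $\pi_*\pi^*\gamma=\gamma\otimes{\rm id}_{\pi_*\Lambda}$. Since $n!$ is invertible, $\Lambda_Z=(\pi_*\Lambda)^{\Sn}$ is a direct summand of $\pi_*\Lambda$.
\end{proof}

\subsection{The orbifold product}
For $g\in\Sn$, let $|g|$ be $n$ minus the number of cycles of $g$, and let $P^g$ be its fixed locus. For a single surface and any $R$, put
$$
\CR(X^{(n)};R)=\Big(\bigoplus_gH^{*-2|g|}(P^g;R)\Big)^{\Sn}.
$$
To define the product, take $g,h\in\Sn$. The points of $P^{g,h}=P^g\cap P^h$ have one coordinate for each orbit $o$ of $\langle g,h\rangle$ on $\{1,\dots,n\}$. Let $e_o$ be the Euler class of the vertical tangent bundle at this coordinate. Let $\mathsf g(o)$ be the genus of the cover of $\Pee^1$ with fiber $o$ and monodromies $g,h,(gh)^{-1}$. With $\iota:P^{g,h}\to P^{gh}$ the inclusion, set
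\begin{equation}\label{star}
a_g\star b_h=(-1)^{(|g|+|h|-|gh|)/2}\ \iota_*\Big(a_g|_{P^{g,h}}\cdot b_h|_{P^{g,h}}\cdot\prod_oe_o^{\mathsf g(o)}\Big).
\end{equation}
Without the sign, this is the Chen-Ruan product \cite{FG, Uri}. Multiplying the $g$-th summand by $\sqrt{-1}^{\,|g|}$ removes the sign.

Restriction, multiplication by a class and the Gysin map are all morphisms of constant sheaves. So for every family, \eqref{star} defines a morphism $\star:K^{\rm orb}\otimes K^{\rm orb}\to K^{\rm orb}$, where
$$
K^{\rm orb}=\Big(\bigoplus_g\pi_*\Lambda_{P^g}[-2|g|]\Big)^{\Sn}.
$$
Let $\mathcal E_g\subset P^g\times_ZY$ be the closure of the part where distinct cycles of $g$ lie at distinct points. It has dimension $\dim Y-2|g|$. By \eqref{hom}, the fundamental classes define
$$
\Psi=\frac1{n!}\sum_g[\mathcal E_g]:\ K^{\rm orb}\longrightarrow K.
$$
Over $\Q$, the following lemma is due to de Cataldo and Migliorini \cite{dCM}.

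\begin{lemma}\label{additive}
The morphism $\Psi$ is an isomorphism.
\end{lemma}
\begin{proof}
The stalk of $\Psi$ at $\sum_i m_i[x_i]$ is the tensor product of the corresponding maps $\CR((\C^2)^{(m_i)})\to H^*((\C^2)^{[m_i]})$. For $\nu\vdash m$, such a map sends the sum of the classes $1\in H^0(P^g)$, over all $g$ of cycle type $\nu$, to the Nakajima class
$$
|\nu\rangle=\mathfrak z(\nu)^{-1}\,\mathfrak a_{-\nu}(1)\vac.
$$
Here $\mathfrak z(\nu)$ is the order of the centralizer of $g$, which divides $m!$. By \cite{Nak}, $|\nu\rangle$ pairs with the integral compactly supported class $\mathfrak a_{-\nu'}({\rm pt})\vac$ to give $\pm\delta_{\nu\nu'}$. By \cite{ES}, $H^*((\C^2)^{[m]};\Z)$ is free, and its rank is the number of partitions of $m$. So the classes $|\nu\rangle$ form a $\Lambda$-basis.
\end{proof}

Thus $\fo=\Psi\circ\star\circ(\Psi^{-1}\otimes\Psi^{-1})$ is a natural product.

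\section{\bf Extremal Gromov-Witten classes with integer coefficients}

We localize over $Z$ the construction of Ruan and Tian \cite{RT}, in the form given in \cite[Sect.~6.7]{MS}. For use in Sect.~6, we allow non-integrable structures.

\begin{definition}\label{contr}
A {\it contraction} consists of a submersion $Y\to T$ with $T$ oriented, an almost complex structure $J$ on its fibers, a class $D\in H^2(Y;\Z)$, and a proper map $\rho:Y\to Z$ over $T$. We require that, locally on $Z$, the map $\rho$ is homeomorphic to $T\times(\C^2)^{[n]}\to T\times(\C^2)^{(n)}$. We also require that $Z$ is covered by {\it good} open sets $U$, meaning that on $\rho^{-1}(U)$:
\begin{enumerate}
\item[(a)] $D$ is represented by a closed $2$-form which tames $J$;
\item[(b)] the vertical tangent bundle has $c_1=0$;
\item[(c)] every $J$-holomorphic sphere in a fiber over $T$ is contracted by $\rho$.
\end{enumerate}
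\end{definition}

The Hilbert-Chow map of a family of surfaces is a contraction, with $D=c_1(\mathcal O^{[n]})$. Indeed, $D$ is ample on $(\C^2)^{[n]}$, the canonical bundle is trivial, and $(\C^2)^{(n)}$ is affine. For a connected surface, the contracted curves with $D$-degree $d$ have class $d\beta_n$.

\subsection{Construction}
Fix a contraction and $d\ge0$. Choose a proper metric on $Z$, and a continuous $r:Z\to(0,1]$ such that the closed ball of radius $r(z)$ about each $z$ lies in a good set. Let $\mathbf J=(J_x)_{x\in\Pee^1}$ be a smooth family of fiberwise almost complex structures, near $J$ in the strong $C^\infty$-topology.

By a {\it curve} we mean a stable map $u$ into a fiber over $T$ of the following kind. Its principal component is $\Pee^1$, on which $du(x)$ is complex linear for $J_x$. Trees of $J_x$-holomorphic spheres may be attached at finitely many points $x$. There are three marked points, lying over $0,1,\infty$. Let $z(u)$ be the image in $Z$ of the third one. The {\it radius} of $u$ is the greatest distance from $z(u)$ to a point in the image of $\rho\circ u$. We call $u$ {\it small} if its radius is at most $r(z(u))$.

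Let $r'$ be continuous with $0<r'<r$. If $\mathbf J$ is near enough to $J$, then every small curve of degree at most $d$ has radius less than $r'(z(u))$. It suffices to check this for $z(u)$ in a compact set. A sequence of counterexamples with $\mathbf J\to J$ has a subsequence lying over a compact part of one good set. Its energy is bounded by (a), and its Gromov limit contradicts (c). Hence smallness is an open and closed condition, and the space of small curves of degree $d$ is proper over $Z$.

Now take $\mathbf J$ generic, and apply the transversality results of \cite[Sect.~6.7]{MS} with parameters in $T$. By (b), the small curves of degree $d$ without bubbles form an oriented manifold $\mathcal M_d$ of dimension $\dim Y$. Any other small curve has the same evaluations as its underlying simple curve, which is small and has $e\ge1$ nodes. All components have Chern number zero, so these simple curves form manifolds of dimension $\dim Y-2e$. This is the step for which \cite{MS} assumes semipositivity, and (b) replaces that assumption.

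The evaluations of curves with bubbles therefore form a closed set $\Omega\subset Y^3_T$ of dimension at most $\dim Y-2$, and ${\rm ev}:\mathcal M_d\to Y_T^3$ is proper over its complement. Let $\cN$ be a closed neighborhood of $Y_3$. For $\mathbf J$ near enough to $J$, all evaluations lie in $\cN$, and we obtain a class
$$
[\mathcal M_d]_{\cN}\in\BM_{\dim Y}(\cN-\Omega;\Z)=\BM_{\dim Y}(\cN;\Z).
$$
A generic path of perturbations shows that it does not depend on $\mathbf J$, once $\mathbf J$ is near enough to $J$. The closed set $Y_3$ is locally contractible. So it is a proper retract of small closed neighborhoods, by retractions which are properly homotopic to the inclusion within any prescribed neighborhood. It follows that there is a unique class
$$
\Gamma_d\in\BM_{\dim Y}(Y_3;\Z)
$$
which maps to $[\mathcal M_d]_{\cN}$ for all $\cN$. Through \eqref{prod} it defines the product $*_d$ for every ring $R$, and $*_0$ is the cup product. Let $\fq_d:K\otimes K\to K$ correspond to $\Gamma_d$ under \eqref{hom3}.

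\subsection{Properties}

\begin{lemma}\label{natural}
The class $\Gamma_d$ commutes with base change along smooth maps $T'\to T$ and with restriction to open subsets of $Z$. It is unchanged by a deformation of $J$ which makes $Y\times\RR\to Z\times\RR$ a contraction over $T\times\RR$. In particular, $\fq_d$ is a natural product.
\end{lemma}
\begin{proof}
First let $T'$ be a closed submanifold. Choose $\mathbf J$ generic over both $T$ and $T'$. Then $\mathcal M_d\to T$ is transverse to $T'$, and $\mathcal M_d$ and $\Omega$ restrict to the corresponding objects over $T'$. This proves the claim in this case.

The last group in \eqref{hom3} is unchanged when everything is multiplied by $\RR^j$. So the first case gives deformation invariance, and also base change along $T\times\RR^j\to T$. Every smooth map $T'\to T$ is a closed embedding followed by such a projection.

For an open $U\subset Z$, consider the contraction over $T\times\RR$ with target $(U\times\RR)\cup(Z\times(0,\infty))$. Its class restricts to that of $U$ at $-1$ and to that of $Z$ at $1$. Over $U\times\RR$ these two restrictions agree.
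\end{proof}

\begin{lemma}\label{GW}
Suppose that $Y$ is closed and $T$ is a projective manifold, possibly a point. Suppose that $J$ extends to an almost complex structure on $Y$ for which $Y\to T$ is holomorphic. Let $\theta\in\rho^*H^2(Z;\RR)$ be positive on all holomorphic spheres not contracted by $\rho$, and let a symplectic form of class $\theta+tD$ tame the extension. Then the image of $\Gamma_d$ in $H_*(Y^3)$ is the sum of the $3$-pointed genus-$0$ Gromov-Witten classes of $Y$ over all $A$ with $\theta(A)=0$ and $D(A)=d$.
\end{lemma}
\begin{proof}
Extend $\mathbf J$ so that $Y\to T$ stays holomorphic. By Gromov compactness, every curve in one of these classes lies near a fiber of $\rho$. So it has constant projection to $T$, and it is small. Conversely, $\theta$ vanishes on curves of small radius. In the horizontal directions the linearized operator is $\bar\partial$ on a trivial bundle, so the points of $\mathcal M_d$ are regular as curves in $Y$. Thus $\mathcal M_d\to Y^3$ is the Gromov-Witten pseudocycle of \cite{RT, MS}.
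\end{proof}

Over $\Q$, this class agrees with the one defined by the virtual cycle. Indeed, the two agree on $Y^3-\Omega$, where the moduli space is regular, and $\Omega$ has dimension at most $\dim Y-2$ (compare \cite[Sect.~6]{Hir}). For projective $Y$, it is therefore the algebraic Gromov-Witten class, by \cite{LT, Sie}.

\section{\bf Universality of natural products}

\subsection{Test families}
Let $\lambda\vdash n$ have $\ell$ parts. The torus $\TT=(\C^*)^{2\ell}$ acts on $H_\lambda=\prod_i(\C^2)^{[\lambda_i]}$. On $T_b=(\Pee^b)^{2\ell}$, let $E_i$ be the sum of the tautological line bundles of the factors $2i-1$ and $2i$. The Hilbert scheme of the family $\coprod_iE_i\to T_b$ has the component
\begin{equation}\label{test}
E_1^{[\lambda_1]}\times_{T_b}\cdots\times_{T_b}E_\ell^{[\lambda_\ell]},
\end{equation}
which approximates the Borel construction of $H_\lambda$. Letting $b\to\infty$, a natural product $\gamma$ defines an $H^*_\TT({\rm pt})$-bilinear product on $H^*_\TT(H_\lambda;\Q)$. This is the product $\gamma_\lambda$ of Theorem~\ref{T4}.

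\subsection{A classifying family}
Fix $r>n$, and let $\Mat$ be the space of complex $2r\times2r$ matrices. Let $M_0\subset\Mat$ consist of the matrices having $r$ eigenvalues with real part greater than $1/2$ and $r$ eigenvalues with real part less than $1/2$. Let $\Pi(A)$ be the spectral projector of $A\in M_0$ for the first group. It is holomorphic in $A$, and $A\mapsto\im\Pi(A)$ is a homotopy equivalence from $M_0$ to $Gr(r,2r)$.

Put $M=\C^{r+2}\times M_0$, an open subset of $\C^N$ with $N=r+2+4r^2$. Write $\Pi$ also for the projector $\Pi(A)\oplus{\rm id}$ of $\C^{2r}\oplus\Mat$. Its image is a holomorphic bundle $V$ on $M$ of rank $N-2$. Let $\cB$ be the vector space of polynomial maps $\C^N\to\C^{2r}\oplus\Mat$ of degree less than $2n$ in each variable. Then
$$
\cS=\{(x,F)\in M\times\cB\mid \text{the section $\Pi F$ of $V$ vanishes transversally at $x$}\}
$$
is a family of surfaces over $\cB$.

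Given points $y_1,\dots,y_n\in\C^N$, the polynomials
\begin{equation}\label{Q}
Q_j(x)=\prod_{a=1}^n(x_j-y_{a,j})^2,\qquad 1\le j\le N,
\end{equation}
vanish to second order at each $y_a$. Dividing by them shows that elements of $\cB$ realize arbitrary $1$-jets at any $n$ or fewer distinct points.

\begin{lemma}\label{config}
Let $C_\ell$ be the space of $\ell\le n$ distinct ordered points in a fiber of $\cS\to\cB$. In degrees at most $2n$, the ring $H^*(C_\ell;\Z)$ is the polynomial ring on the classes $c_1,c_2$ of the vertical tangent bundles at the $\ell$ points.
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the space of pairs consisting of $x\in M$ and a surjection $\C^N\to V_x$. By the remark on $1$-jets, the derivatives of $\Pi F$ make $C_\ell$ an affine bundle over the part of $\mathcal J^\ell$ where the points of $M$ are distinct. The complement of this part has complex codimension $N$.

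Taking the kernel makes $\mathcal J$ a bundle over $Gr(2,N)$, and the kernel is the vertical tangent space. The fiber is the frame bundle of $V$. It is the homotopy fiber of $Gr(r,2r)\to BU(r)\to BU(N-2)$. Both of these maps have $2r$-connected homotopy fibers, so the frame bundle is $2r$-connected. The lemma follows.
\end{proof}

\begin{lemma}\label{classify}
Let $\cW\to T$ be a family of surfaces with smooth sections $s_1,\dots,s_n$, which may meet. If $r\ge2\dim T$, then some neighborhood of $\Sigma=\bigcup_as_a(T)$ has a morphism to $\cS/\cB$.
\end{lemma}
\begin{proof}
We shrink $\cW$ around $\Sigma$ whenever necessary. All maps on $\cW$ below are smooth and fiberwise holomorphic. Such maps can be combined by partitions of unity on $T$.

Locally on $T$ there is a fiberwise embedding of $\cW$ in $\C^2$. We can cover $T$ by $\dim T+1$ open sets, each a disjoint union of such small sets. Multiplying the resulting embeddings by a partition of unity and listing them, we obtain a fiberwise injective immersion $f_0:\cW\to\C^{r+2}$.

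The projectors of $\C^{r+2}$ with a given kernel form an affine space. So there is a fiberwise holomorphic family $p$ of projectors whose kernel is the image of the vertical derivative $df_0$. Extend $p$ by zero to $\C^{2r}$, and put $f=(f_0,p):\cW\to M$. Then $f^*V=\im p\oplus\Mat$ lies in $\C^N$ and is a complement to $\im df$. Hence $(y,v)\mapsto f(y)+v$ identifies a neighborhood of $\Sigma$ in $f^*V$ with a neighborhood of $f(\Sigma)$ in $T\times M$. Denote the inverse by $x\mapsto(y_t(x),v_t(x))$. The section $\Pi v_t$ vanishes transversally along $f(\cW_t)$.

Next, there is a smooth map $t\mapsto F_t\in\cB$ such that $F_t$ and $v_t$ have the same $1$-jet at each $y_a=f(s_a(t))$. The condition is convex, so we may work near one point $t_0$. Extend $v_t$ by zero near those common zeros of the polynomials \eqref{Q} at $t_0$ which are not among the $y_a$. Let $F_t$ be the remainder of $v_t$ modulo $Q_1,\dots,Q_N$. It is given by Cauchy integrals over fixed contours, so it is smooth in $t$.

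Now $\cS\times_\cB T$ contains $f(\Sigma)$, and there it has the same vertical tangent spaces as $f(\cW)$. Thus $x\mapsto y_t(x)$ is a local isomorphism from $\cS\times_\cB T$ to $\cW$ along $f(\Sigma)$. It maps $f(\Sigma)$ homeomorphically onto $\Sigma$, so it is an isomorphism between neighborhoods of these closed sets.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}
Put $b=4n+1$, and let $r\ge8nb$. We first show that $\gamma$ vanishes on $\cS/\cB$.

Stratify $Z$ by the multiplicity type $\lambda$ of a $0$-cycle. Add the strata $Z_\lambda$ one at a time, in order of decreasing number of parts, to obtain an increasing sequence of open sets. Suppose that $\gamma\neq0$. Let $U$ be the first of these sets on which it is nonzero, and let $Z_\lambda$ be the last stratum added. By the long exact sequence in Borel-Moore homology, $\gamma|_U$ is the image of a nonzero class
$$
\gamma'\in\BM_{\dim Y}(Y_3|_{Z_\lambda}).
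$$

The map $C_\ell\to Z_\lambda$ is a covering of degree dividing $n!$, so $\gamma'$ stays nonzero over $C_\ell$. There $Y_3$ becomes a bundle whose fiber $F_\lambda$ is the cube of a product of punctual Hilbert schemes. The structure group, a group of jets of coordinate changes, is connected. By \cite{ES}, the homology of $F_\lambda$ is free and even, and lies in degrees at most $6(n-\ell)$. Consider the spectral sequence
$$
H^p(C_\ell)\otimes H_s(F_\lambda)\ \Longrightarrow\ \BM_{\dim Y-4(n-\ell)-p+s}(Y_3\times_ZC_\ell).
$$
Its terms of total degree at least $\dim Y-1$ have $p<2n$. By Lemma~\ref{config}, those of total degree $\dim Y\pm1$ vanish. So those of total degree $\dim Y$ survive unchanged.

Apply Lemma~\ref{classify} to $\coprod_iE_i\to T_b$, taking the zero section of $E_i$ with multiplicity $\lambda_i$. We get a morphism from small disc bundles to $\cS/\cB$. By scaling, passing to disc bundles does not change any of the groups below. The component of the symmetric product under \eqref{test} maps into $U$. In it, the preimage of $Z_\lambda$ is the fiber product of the $\ell$ disc bundles. This preimage is homotopy equivalent to $T_b$, and its map to $Z_\lambda$ lifts to $C_\ell$. By Lemma~\ref{config}, the induced map
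$$
H^p(C_\ell;\Lambda)\longrightarrow H^p(T_b;\Q)
$$
is injective for $p\le2n$. The spectral sequence over $T_b$ also degenerates. So the pullback of $\gamma'$ is nonzero even with rational coefficients.

Since $b>4n$, we may regard this pullback as a $\TT$-equivariant Borel-Moore class on the subvariety $\C^{2\ell}\times F_\lambda\subset H_\lambda^3$. The equivariant homology of this subvariety is free over $H^*_\TT({\rm pt};\Q)$, and the subvariety contains all fixed points of $H^3_\lambda$. By the localization theorem, the image $\Gamma\in H^{8n}_\TT(H^3_\lambda;\Q)$ of our class is nonzero.

By naturality, $\Gamma$ is the image of the class of $\gamma$ on the test family. For fixed points $x,y\in H_\lambda$, formula \eqref{prod} therefore gives
$$
\Gamma|_{\{x\}\times\{y\}\times H_\lambda}=\gamma_\lambda([x],[y])=0.
$$
Thus $\Gamma$ vanishes at every fixed point, and $\Gamma=0$ by localization. This contradiction shows that $\gamma$ vanishes on $\cS/\cB$ for all large $r$.

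Finally, let $\cX/T$ be any family. The family $\cX\times_TP\to P$ has $n$ tautological sections, whose sum is a section $s$ of its symmetric product. By Lemma~\ref{classify} with $r$ large, $s^*\gamma=0$. By naturality, $s^*\gamma=\pi^*\gamma(\cX/T)$. Lemma~\ref{transfer} now gives $\gamma(\cX/T)=0$. \qed

\section{\bf Ruan's conjecture for complex surfaces}

We use the following known facts about the plane.

\begin{theorem}\label{plane}
Let $\nu^1,\nu^2,\nu^3\vdash j$, and let $\langle\nu^1,\nu^2,\nu^3\rangle(q)$ be the $(\C^*)^2$-equivariant genus-$0$ three-point function of $(\C^2)^{[j]}$ in the basis $|\nu\rangle$.
\begin{enumerate}
\item[{\rm (i)}] It is a rational function of $q$, and each of its poles satisfies $(-q)^r=1$ for some $1\le r\le j$.
\item[{\rm (ii)}] It is regular at $q=-1$. Its value there is $\sqrt{-1}^{\,\sum_i(j-\ell(\nu^i))}$ times the equivariant Chen-Ruan triple product of the fundamental classes of the sectors $\nu^1,\nu^2,\nu^3$ of $(\C^2)^{(j)}$.
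\end{enumerate}
\end{theorem}

Rationality is proved in \cite{OP}, and the statement on poles is the Corollary to Theorem~5 of \cite{PP}. Part (ii) is due to Bryan and Graber \cite{BG}. With this normalization it is the case $g=0$, $r=3$, $u=0$ of \cite[Theorem~4]{PT}. It says that $\Psi$ carries the signed product \eqref{star} to the equivariant quantum product at $q=-1$.

\begin{proposition}\label{identity}
There is an integer $m$, depending only on $n$, such that for every family of surfaces
\begin{equation}\label{main}
f_n(q)^m\sum_{d\ge0}\fq_d\,q^d\ \text{ is a polynomial in $q$ with value $(n!)^m\,\fo$ at $q=-1$.}
\end{equation}
\end{proposition}
\begin{proof}
We compute $(\fq_d)_\lambda$. Replacing each $E_i$ in \eqref{test} by its projective completion gives a projective manifold $\overline Y\to T_b$. Apply Lemma~\ref{GW}, with $\theta$ the pullback of an ample class on the symmetric product. It shows that $\Gamma_d$ and the algebraic virtual class of the contracted curves of degree $d$ have the same image in $H_*(\overline Y{}^3;\Q)$. By the Leray-Hirsch theorem, $H_*(\overline Y{}^3_{T_b};\Q)$ injects into this group. So the two classes already agree on $\overline Y{}^3_{T_b}$.

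Restricting to \eqref{test} and letting $b\to\infty$, we see that $(\fq_d)_\lambda$ agrees with the degree-$d$ equivariant quantum product of $H_\lambda$ on the fixed point classes, and hence on all classes. Moreover, $\overline Y$ is a product of $\ell$ projective manifolds, one for each part of $\lambda$. By the product formula \cite{Beh}, $\sum_d(\fq_d)_\lambda q^d$ is the tensor product of the equivariant quantum products of the $(\C^2)^{[\lambda_i]}$. Directly from \eqref{star}, $\fo_\lambda$ is the tensor product of the corresponding orbifold products.

By Theorem~\ref{plane}, there is an $m$ for which \eqref{main} holds after applying $\gamma\mapsto\gamma_\lambda$, for each of the finitely many $\lambda$. Every coefficient of the series in \eqref{main} is a natural product. By Theorem~\ref{T4}, all but finitely many of them vanish. The value at $q=-1$ is then a natural product too, and Theorem~\ref{T4} shows that it equals $(n!)^m\fo$.
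\end{proof}

\noindent{\it Proof of Theorem~\ref{T1} for complex surfaces.}
Take $T$ to be a point. Tensor \eqref{main} and the isomorphism $\Psi$ with $R$ over $\Lambda$, and take hypercohomology. This gives (i), and shows that $\Psi$ is the isomorphism required in (ii). \qed

\section{\bf Hilbert schemes of almost complex four-manifolds}

Let $(X,J_X)$ be closed, with a Hermitian metric. We multiply the metric by $k$ and let $k\to\infty$. At the end, $k$ is fixed and large.

Put $H=(\C^2)^{[n]}$. Embed $S=(\C^2)^{(n)}$ in some $\C^L$ by power sums, and let $\varrho:H\to\C^L$ be the Hilbert-Chow morphism. A function on an open part of $S$ is {\it smooth} if it has local smooth extensions to $\C^L$. This is stronger than smoothness of its pullback to $(\C^2)^n$.

The objects below depend on $k$ and on auxiliary indices. An object is {\it bounded} if it and each of its derivatives are bounded independently of these. We write $f\approx f'$ if $f-f'$ tends to $0$ with all derivatives, uniformly in the indices. On $S$, these terms refer to suitable extensions to balls in $\C^L$ of radius independent of $k$. Estimates are asserted after shrinking domains by a small fixed amount, which happens a bounded number of times. All coordinates will range over fixed compact sets. So, by passing to subsequences, it suffices to check estimates near one point and for convergent changes of coordinates.

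\subsection{Changes of coordinates depending on the cycle}
Holomorphic functions on the intersection of $S$ with a ball extend to a smaller ball by a continuous linear operator. Indeed, extensions with bounds exist by Cartan's Theorem~B and the open mapping theorem, and we take the one of least $L^2$-norm on the smaller ball.

\begin{lemma}\label{change}
Let $\zeta_0\in S$, and let $A$ be a holomorphic embedding into $\C^2$ of a neighborhood of $\Supp\zeta_0$. Let $\phi(\zeta,v)\approx A(v)$ be smooth on a fixed neighborhood of $\{\zeta_0\}\times\Supp\zeta_0$ in $\C^L\times\C^2$, and holomorphic in $v$.
\begin{enumerate}
\item[{\rm (i)}] Near $\zeta_0$, the map $\Phi(\zeta)=\phi(\zeta,\cdot)_*\zeta$ is a homeomorphism between open subsets of $S$. Both $\Phi$ and $\Phi^{-1}$ are smooth, and $\Phi^{\pm1}\approx(A^{(n)})^{\pm1}$.
\item[{\rm (ii)}] The map $\tau(\xi)=\phi(\varrho(\xi),\cdot)_*\xi$ is a diffeomorphism between open subsets of $H$ covering $\Phi$, and $\tau\approx A^{[n]}$. If $I$ is the complex structure of $H$, then $|(\tau^*I-I)e|\le o(1)\,|d\varrho(e)|$ for all tangent vectors $e$.
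\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $\Phi$ lifts to an equivariant map on $(\C^2)^n$ which is $\approx A^n$. So it is an open embedding. The extension operator makes $\phi(\zeta',\cdot)_*\zeta$ a smooth function of $(\zeta',\zeta)\in\C^L\times\C^L$. Setting $\zeta'=\zeta$ gives an extension $\Phi\approx\alpha$, where $\alpha$ is a holomorphic extension of $A^{(n)}$. Let $\alpha'$ be a holomorphic extension of $(A^{(n)})^{-1}$. The map
$$
G={\rm id}+\alpha'\circ\Phi-\alpha'\circ\alpha\approx{\rm id}
$$
is a local diffeomorphism of $\C^L$, equal to $\alpha'\circ\Phi$ on $S$. Hence $G^{-1}\circ\alpha'$ extends $\Phi^{-1}$.

(ii) The map $(\zeta,\xi)\mapsto\phi(\zeta,\cdot)_*\xi$ is smooth, holomorphic in $\xi$, and $\approx A^{[n]}(\xi)$. So $\tau\approx A^{[n]}$, and $d\tau=C+E\circ d\varrho$ with $C$ complex linear and $E=o(1)$. Since $d\varrho$ is complex linear, the estimate follows. Finally, $\tau$ is bijective on the fibers of $\varrho$.
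\end{proof}

\subsection{The manifold $\Xn$}
Give $Z=X^{(n)}$ the distance $\min_{\sigma\in\Sn}\max_a{\rm dist}(x_a,x'_{\sigma(a)})$. Choose a maximal $1$-separated set $\{z_i\}$, and let $U_i(s)$ be the open ball of radius $s$ about $z_i$. The sets $U_i(1)$ cover $Z$. We can color the indices with a bounded number of colors so that sets $U_i(5)$ of the same color are disjoint.

Let $O_i\subset X$ be the $7$-neighborhood of $\Supp z_i$. Take a unitary exponential chart on a ball of radius $20n$ around each component of $O_i$, and translate the images far apart by bounded amounts. This gives an embedding $c_i:O_i\to\C^2$, which becomes holomorphic and locally isometric as $k\to\infty$. On $O_i\cap O_j$ we have $c_j\approx A_{ji}\circ c_i$, where $A_{ji}$ denotes one unitary affine map for each pair of components that meet.

A {\it frame} over $U_i(s)$, $s\le5$, is a family of maps $w^i_z$ from the $1$-neighborhood of $\Supp z$ to $\C^2$, for $z\in U_i(s)$, such that $w^i_{\pi(x)}(y)$ is smooth in $(x,y)\in X^n\times X$ and is $\approx c_i(y)$. It defines
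$$
\kappa_i:U_i(s)\to S,\qquad\kappa_i(z)=(w^i_z)_*z.
$$
This is an open embedding, because it lifts to an equivariant map $\approx c_i^n$. Two frames are {\it compatible} if locally, and for $y$ within a fixed distance of $\Supp z$,
$$
w^j_z(y)=\phi_{ji}(\kappa_i(z),w^i_z(y))
$$
with $\phi_{ji}\approx A_{ji}$ as in Lemma~\ref{change}. By part (i) of that lemma, this relation is symmetric, and compatible frames define the same smooth functions and the same bounded functions.

\begin{lemma}
There are pairwise compatible frames over the sets $U_i(4)$.
\end{lemma}
\begin{proof}
We proceed one color at a time, starting with $w^i_z=c_i$. Suppose that compatible frames have been found over the $U_i(s)$ for the earlier colors, and fix a small $\delta>0$. Choose bump functions $0\le b_i\le1$, smooth and bounded in the chart $\kappa_i$, which equal $1$ on $U_i(s-2\delta)$ and $0$ outside $U_i(s-\delta)$. Put $\chi_i=b_i\prod_{l<i}(1-b_l)$. For $j$ of the next color, set
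$$
w^j_z=\sum_i\chi_i(z)\,A_{ji}\circ w^i_z+\Big(1-\sum_i\chi_i(z)\Big)c_j.
$$
The functions $\chi_i\circ\pi$ are smooth and bounded, so this is a frame. On $U_i(s-2\delta)$ the last term vanishes. There $w^j$ is compatible with $w^i$, with $\phi_{ji}=\sum_l\chi_l\,A_{jl}\circ\phi_{li}$. As the number of colors is bounded, a small enough $\delta$ keeps all radii above $4$.
\end{proof}

From now on $\{\chi_i\}$ is a smooth bounded partition of unity subordinate to $\{U_i(2)\}$. The frames define an integrable structure $J_z\approx J_X$ near $\Supp z$, independent of $i$. Put
$$
Y=\Xn=\{(z,\xi)\mid \xi\text{ is a subscheme for $J_z$ with associated cycle }z\}.
$$
This is the topological Hilbert scheme of \cite{Voi1, Gri} attached to $\{J_z\}$. By Lemma~\ref{change}~(ii), the charts $(z,\xi)\mapsto(w^i_z)_*\xi\in H$ make it a closed smooth manifold. The tautological bundles glue to a bundle $\mathcal O^{[n]}$, and we put $D=c_1(\mathcal O^{[n]})$.

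The definitions of $K^{\rm orb}$, $\star$ and $\Psi$ apply without change, since the transition maps preserve the orientations of the $P^g$ and the $\mathcal E_g$. Lemma~\ref{additive} is local, so it still holds, and $\fo$ is defined.

\subsection{The almost complex structure}
Let $J_i$ be the complex structure of the $i$-th chart. For a tangent vector $e$ put $|e|_\rho=|d(\kappa_i\circ\rho)(e)|$. Up to bounded factors, this does not depend on $i$. Call an almost complex structure $J$ on an open part of $Y$ {\it close} if $|(J-J_i)e|\le o(1)|e|_\rho$ in every chart. By Lemma~\ref{change}~(ii), each $J_j$ is close. The averaging formula in the next lemma is taken from Gompf \cite{Gom}.

\begin{lemma}\label{close}
If $B$ is a pointwise convex combination of close structures, then $\mathbf j(B)=B(-B^2)^{-1/2}$ is a close almost complex structure. A close structure satisfies {\rm (a)}, {\rm (b)} and {\rm (c)} of Definition~\ref{contr} in every chart.
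\end{lemma}
\begin{proof}
At a point of the $i$-th chart, write $B=J_i+E\,d\varrho$ with $E=o(1)$. Since $d\varrho$ is complex linear, $-B^2=1-E'd\varrho$ with $E'=o(1)$. The binomial series then gives $\mathbf j(B)=J_i+E''d\varrho$ with $E''=o(1)$.

Let $J$ be close. A K\"ahler form of class $D$ on $H$ tames $J$, and $J$ is homotopic to $J_i$. This gives (a) and (b). The standard form of $\C^L$ is exact and satisfies $\varrho^*\omega_{\C^L}(e,Je)\ge\frac12|e|^2_\rho$. So (c) follows from Stokes' theorem.
\end{proof}

We equip $Y$ with $J=\mathbf j(\sum_i\chi_iJ_i)$. Then $\rho$ is a contraction, and Sect.~3 defines $\fq_d$ and $*_d$.

To compute them, let $T=X^n$, and abbreviate $J_{\pi(t)}$ and $w^i_{\pi(t)}$ to $J_t$ and $w^i_t$. Let $\cW\to T$ be the family of surfaces whose fiber is a small neighborhood of $\Supp\pi(t)$ with the structure $J_t$. We mark the objects attached to $\cW/T$ by a prime. The cycle $\pi(t)$ defines a section $s:T\to Z'$, and $s^*Y'=\pi^*Y$. Hence $s^*K'=\pi^*K$.

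\begin{proposition}\label{compare}
We have $\pi^*\fq_d=s^*\fq_d'$ for all $d$, and $\pi^*\fo=s^*\fo'$.
\end{proposition}
\begin{proof}
For $z$ near $\pi(t)$ and $y$ near $\Supp z$, define $y'=h_{t,z}(y)$ by
$$
\sum_i\chi_i(\pi(t))\,\big(dw^i_t(y')\big)^{-1}\big(w^i_t(y')-w^i_z(y)\big)=0.
$$
Fix a chart $l$, and use the coordinates $\zeta=\kappa_l(z)$, $v=w^l_z(y)$ and $v'=w^l_t(y')$. By compatibility, the left side is smooth in $(t,\zeta,v,v')$, holomorphic in $(v,v')$, and $\approx v'-v$. So there is a unique nearby solution $v'=\psi_t(\zeta,v)\approx v$. It is holomorphic in $v$, and $h_{t,\pi(t)}$ is the identity.

Apply Lemma~\ref{change} to $\psi_t$. The map $(t,z)\mapsto(t,(h_{t,z})_*z)$ identifies a neighborhood $\mathcal U$ of the graph of $\pi$ in $T\times Z$ with a neighborhood of $s(T)$ in $Z'$. It is covered by a diffeomorphism $(t,z,\xi)\mapsto(t,(h_{t,z})_*\xi)$ of Hilbert schemes. The fiberwise complex structure of $Y'$ pulls back to a family of close structures $J'$. By Lemma~\ref{close}, the structures $\mathbf j((1-u)J+uJ')$, $0\le u\le1$, join $J$ to $J'$ through contractions over $\mathcal U$. By Lemma~\ref{natural}, the pullbacks of $\fq_d$ and $\fq'_d$ to $\mathcal U$ are equal.

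Our map is also covered by the equivariant diffeomorphism which applies $h_{t,z}$ to each of $n$ ordered points. These diffeomorphisms preserve the oriented loci $P^g$ and $P^{g,h}$ and the cycles $\mathcal E_g$. Also $dh_{t,z}$ identifies the oriented tangent bundles occurring in \eqref{star}. So the pullbacks of $\fo$ and $\fo'$ to $\mathcal U$ are equal too. Now restrict to the graph of $\pi$.
\end{proof}

\noindent{\it End of the proof of Theorem~\ref{T1}.}
By Proposition~\ref{identity}, \eqref{main} holds for $\cW/T$. By Proposition~\ref{compare} and Lemma~\ref{transfer}, it holds for $\rho:\Xn\to X^{(n)}$. Tensor with $R$ and take hypercohomology as before. \qed

\section{\bf Proofs of Theorem~\ref{T2} and Theorem~\ref{T3}}

\subsection{The symplectic case}
We keep the notation of Sect.~6, with the metric $k\,\omega(\cdot,J_X\cdot)$. The following lemma adapts the smoothing argument of Varouchas \cite{Var}.

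\begin{lemma}\label{eta}
For large $k$, there is a closed $2$-form $\eta$ on $Y$ of class $\rho^*[\omega^{(n)}]$ such that $\eta(e,Je)\ge c\,|e|^2_\rho$ for some $c>0$.
\end{lemma}
\begin{proof}
Normalize $d^c$ by $d^c\Rea h=d\Ima h$ for holomorphic $h$. Write $\check\delta$ for the \v Cech differential of the cover $\{U_i(3)\}$.

{\it Step 1: transition functions.} On the exponential balls, choose primitives $\theta_i\approx c_i^*d^c|v|^2$ of $4k\omega$. Write $|A_{ji}v|^2-|v|^2=\Rea h_{ij}(v)$, with $h_{ij}$ complex affine and bounded. There are functions $g_{ij}\approx h_{ij}\circ c_i$ on $O_i\cap O_j$ with
$$
\Rea g_{ij}=|c_j|^2-|c_i|^2,\qquad d\Ima g_{ij}=\theta_j-\theta_i.
$$
For $z=\sum_a[x_a]$, put
$$
F_{ij}(z)=\sum_ag_{ij}(x_a),\qquad F'_{ij}(z)=\sum_ah_{ij}(w^i_z(x_a)).
$$
Then $\check\delta F$ is imaginary and locally constant. Pulling back to $X^n$ shows that $\Ima\check\delta F$ is the \v Cech cocycle of $4k[\omega^{(n)}]$.

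The function $F_{ij}$ need not be smooth on $Z$. But $F'_{ij}$ is bounded and holomorphic in the $i$-th chart, and $F'-F\to0$ uniformly. Thus in each chart the smooth cocycle $\check\delta F'-\check\delta F$ is $\approx$ a holomorphic function which tends to $0$ uniformly. By the extension operator, the cocycle is $\approx0$. Using $\{\chi_i\}$, write it as $\check\delta F''$ with $F''\approx0$, and put $G=F'-F''$. Then $\check\delta G=\check\delta F$, and $G-F\to0$ uniformly. Moreover, $G_{ij}$ is smooth, and in every chart it is $\approx$ a bounded holomorphic function.

{\it Step 2: potentials.} The continuous function $\varphi(\sum_a[v_a])=\sum_a|v_a|^2$ is strictly plurisubharmonic on $S$ \cite{Var}. Choose $\epsilon>0$ so that $\varphi-3\epsilon|\zeta|^2$ is plurisubharmonic near the fixed compact set containing our charts. Take bounded bump functions $0\le b_i\le1$ with $b_i\circ\kappa_i$ equal to $1$ on $U_i(1)$ and to $0$ outside $U_i(2)$. Fix $\sigma>0$, independent of $i$ and $k$, so that $\sigma b_i+\epsilon|\zeta|^2$ is plurisubharmonic.

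By Richberg's theorem \cite{Ric}, a continuous strictly plurisubharmonic function on a complex space is a uniform limit of smooth ones. So we can fix a smooth $p$ with $|p-\varphi|<\sigma/10$ and $p-2\epsilon|\zeta|^2$ plurisubharmonic. On $U_i(3)$ put
$$
\varphi_i(z)=\widetilde{\max}\,\big\{(p+\sigma b_j)(\kappa_j(z))-\Rea G_{ij}(z)\ \big|\ z\in U_j(3)\big\},
$$
where $\widetilde\max$ is the regularized maximum with parameter $\sigma/10$ \cite[I.5.18]{Dem}. For large $k$, the $j$-th entry differs from $\varphi(\kappa_i(z))+\sigma b_j(\kappa_j(z))$ by less than $\sigma/5$. Some entry has $b_j=1$, so the entries with $b_j=0$ do not affect the result. Hence $\varphi_i$ is smooth and bounded. Since $\Rea G$ is a cocycle, $\varphi_j-\varphi_i=\Rea G_{ij}$.

By Lemma~\ref{change} and Step~1, the pullback $\psi$ of each entry to the $i$-th chart of $Y$ satisfies $dd^c\psi(e,J_ie)\ge c_0|e|_\rho^2$, with $c_0>0$ independent of $k$. The regularized maximum preserves this inequality.

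{\it Step 3: gluing.} Let $\vartheta_i=d^c(\varphi_i\circ\rho)$, computed with $J_i$. In each chart, all the forms in this step are pullbacks by $\varrho$ of forms on $\C^L$, and the estimates refer to those forms. By Lemma~\ref{change}~(i) and Step~1, the cocycle $\vartheta_j-\vartheta_i-d\Ima G_{ij}$ is $\approx0$. Using $\{\chi_i\}$, write it as $\varepsilon_j-\varepsilon_i$ with $\varepsilon_i\approx0$. The forms
$$
\eta=\frac1{4k}\,d(\vartheta_i-\varepsilon_i)
$$
then agree on overlaps. The \v Cech cocycle of $4k\eta$ is $\Ima\check\delta G=\Ima\check\delta F$, so $\eta$ has the required class. The inequality follows from Step~2, because $4k\eta$ is the pullback of a bounded form and $J$ is close.
\end{proof}

\noindent{\it Proof of Theorem~\ref{T2}.}
We use Thurston's argument \cite{Thu}. Let $\eta_0$ be a closed form of class $D$. In the $i$-th chart, write a K\"ahler form of class $D$ as $\eta_0+d\alpha_i$. Put
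$$
\eta'=\eta_0+d\sum_i(\chi_i\circ\rho)\,\alpha_i.
$$
Suppose that $e\ne0$ and $|e|_\rho=0$. Then $Je=J_ie$ in each chart, and every $d(\chi_i\circ\rho)$ vanishes on $e$ and $Je$. Hence $\eta'(e,Je)>0$. By Lemma~\ref{eta} and the compactness of the unit tangent bundle, $\eta+t\eta'$ tames $J$ for all small $t>0$. So it is symplectic.

The class $[\eta]$ is positive on every $J$-holomorphic sphere not contracted by $\rho$, and contracted curves of degree $d$ have class $d\beta_n$. Lemma~\ref{GW} therefore identifies $\Gamma_d$ with the Gromov-Witten class in degree $d\beta_n$. The last assertion follows from Theorem~\ref{T1}. \qed

\subsection{The primes dividing $n!$}
\ \medskip

\noindent{\it Proof of Theorem~\ref{T3}.}
Localizing at a maximal ideal containing $n!$, we may assume that $R$ is local. Let $\mathfrak p$ be its maximal ideal and $p\le n$ its residue characteristic.

Suppose that $a\in H^j(\Xn;R)$, and that $l(a)=1$ for some $R$-linear functional $l$. We claim that $a\cdot b$ generates $H^{4n}(\Xn;R)$ for some $b$. The integral chain complex of $\Xn$ is equivalent to a finite sum of shifts of the complexes $\Z$ and $\Z\xrightarrow{s}\Z$. For one of these summands, the component $a_0$ of $a$ has $l(a_0)$ invertible. If the summand is of the second kind, then $sa_0=0$ forces $s=0$ in $R$. In either case the summand has zero differential over $R$, so $a$ pairs to a unit with some homology class. Poincar\'e duality proves the claim.

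It remains to find a class $a\in H^j_{\rm CR}(X^{(n)};R)$ on which some functional takes the value $1$, but such that $a\star H_{\rm CR}^{4n-j}\subset\mathfrak p\,H^{4n}_{\rm CR}$. Note that $H^{4n}_{\rm CR}=H^{4n}(X^n;R)=R$.

If $n\ge3$, choose a conjugacy class $\mathcal C\subset\Sn$ of size divisible by $p$. We can take the $n$-cycles if $p<n$, and the $(n-1)$-cycles if $p=n$. Let $a=\sum_{g\in\mathcal C}1_g$, and take the coefficient of one $1_{g_0}$ as the functional. For an invariant $b$ of complementary degree, \eqref{star} gives
$$
a\star b=\pm|\mathcal C|\int_{P^{g_0}}b_{g_0^{-1}}\in\mathfrak p.
$$
If $n=2$, let $a={\rm pt}\otimes1+1\otimes{\rm pt}$, and take evaluation on $X\times\{x\}$ as the functional. Then $a\star b\in2R\subset\mathfrak p$. This proves the first assertion.

For the second, we check that $a*_db=0$ when $d>0$ and $a,b$ have complementary degrees. Take a generic structure near $J$ which is independent of $x\in\Pee^1$. The pairs of points lying on one of its small curves of degree $d$ form a compact subset of $(\Xn)^2$. Passing to simple curves shows that this subset has dimension at most $4n-6+4=4n-2$. The class $(p_1,p_2)_*\Gamma_d\in H_{4n}((\Xn)^2;\Z)$ is represented in every neighborhood of this subset, so it vanishes. By \eqref{prod}, $a*_db=0$. \qed

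\end{document}
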